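# Simulating Sparse Hamiltonians on a Square Lattice of $(1+\varepsilon)n$ Qubits and Size-Preserving Reductions to 2-Local Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many qubits are needed to simulate a local Hamiltonian by two-body interactions of polynomial strength. We prove that every local Hamiltonian with $O(n)$ terms on $n$ qubits, whatever its interaction graph, is simulated by the nearest-neighbour XY model with local fields on a square lattice of $(1+\varepsilon)n$ qubits. The best previous bound was $O(n^2)$. Without the lattice constraint, $n+O(\sqrt{n+M})$ qubits suffice for $M$ terms, which gives the size-preserving reduction to 2-local Hamiltonians asked for by Chia, Hasegawa, Le Gall and Shen. It follows that estimating ground energies has the same optimal exponential running time on the square lattice as for all sparse local Hamiltonians.

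## 1 Introduction

Much of Hamiltonian complexity consists of replacing one system by a simpler one with the same low-energy behaviour. Two-body interactions suffice [KKR06], they can be placed on a square lattice [OT08], and the resulting models are universal simulators [CMP18]. These reductions add many qubits, which is harmless for QMA-completeness. But the number of qubits is the size of an analogue simulator. It is also the exponent in the best known general algorithms for the ground energy, which take time $2^n$ classically and $2^{n/2}$ quantumly, up to polynomial factors (see [CHLS26]).

Zhou and Aharonov [ZA21] simulated all local Hamiltonians on the square lattice with polynomially many qubits and polynomial interaction strengths. For bounded-degree Hamiltonians, Apel and Baspin [AB23] reduced the number of qubits to $O(n^2)$, the best bound we know of. This is the natural limit for methods that draw the interaction graph in the plane, since an expander needs $\Omega(n^2)$ crossings.

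Even the reduction to two-body terms has been expensive. Chia, Hasegawa, Le Gall and Shen [CHLS26] encoded a circuit with $T$ gates on $n$ qubits in a 3-local Hamiltonian on $n+O(\sqrt T)$ qubits, whereas 2-local constructions use $n+O(T)$. They deduced tight lower bounds from the strong exponential time hypothesis (SETH) and its quantum version. Their first open question asks for a size-preserving reduction to 2-local Hamiltonians. Their second asks whether the hardness persists for geometrically local interactions of a fixed form. Hasegawa, Kamminga, Le Gall and Tamaki [HKLT26] later found faster algorithms for frustration-free geometrically local Hamiltonians, and asked whether frustration-freeness can be dropped.

In this paper we construct the reductions that these questions call for. A recent preprint announces that the exponential time hypothesis is false [Ope26] (see also [MIT26]), which would make hardness under SETH vacuous. We therefore state our results as unconditional simulations. None of them depends on that announcement.

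### 1.1 Summary of main results

A simulation reproduces the whole spectrum and the eigenstates of the target in its low-energy space, to inverse-polynomial accuracy (Definition 2.2). All our simulations have polynomial interaction strengths and are computed in polynomial time.

**Theorem 1.1** (Informal version of Theorem 3.1). *For every $\varepsilon>0$, a local Hamiltonian with $M$ terms on $n$ qubits is simulated by the XY model with local fields on a square lattice of $n+\varepsilon(n+M)$ qubits.*

For $M=O(n)$ this gives $(1+\varepsilon)n$ qubits, and no simulation can use fewer than $n$.

**Theorem 1.2** (Informal version of Theorem 4.1 and Corollary 5.1). *A local Hamiltonian with $M$ terms on $n$ qubits is simulated by a 2-local Hamiltonian on $n+O(\sqrt{n+M})$ qubits. A verifier with $T\ge n$ gates on $n$ qubits reduces to a 2-local Hamiltonian on $n+O(\sqrt T)$ qubits.*

This answers the first question of [CHLS26]. The exponents of $M$ in both theorems are optimal unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$ (Proposition 5.1).

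**Theorem 1.3** (Informal version of Corollary 5.2). *A $2^{\alpha n}$-time algorithm for the ground energy or partition function of the square-lattice XY model with local fields gives, for every $\alpha'>\alpha$, a $2^{\alpha' n}$-time algorithm for the ground energy of every local Hamiltonian with $O(n)$ terms.*

Thus the lattice problem inherits every lower bound on the exponent of sparse instances, including sparse $k$-SAT, as the second question of [CHLS26] requires. The speedup sought in [HKLT26] exists on the square lattice only if it exists, with a uniform exponent, for all sparse Hamiltonians.

### 1.2 Proof techniques

Our starting point is the work of Bremner, Ji, Li, Mathieson and Morales [BJL+22] on Hamiltonians restricted to states of small Hamming weight. They put a weight-one *term selection register* in uniform superposition, so that one measurement circuit serves all terms. They track the computation with an *indicator clock*, and they use $k$ blocks with one excitation each to address $n^k$ states. Their aim is to keep the weight small, and they spend qubits freely. We use these devices to keep the number of qubits small. There are four steps.

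In the first step, we replace the usual mediator qubit for each term by a weight-two state for each term. This costs $O(\sqrt M)$ qubits. Similar compression of clocks and counters appears in [CHLS26, HKLT26].

In the second step, we move almost all qubits into *tails*, which are paths of constant length with nearest-neighbour couplings only. The difficulty is to reach a qubit deep inside a tail without spending an ancilla at each position. We encode the $j$-th qubits of the tails jointly in a code of rate close to one. Single-qubit errors of this code then act as mediators, through which layer $j$ gains access to layer $j+1$. Codes have served as gadgets before, for example in [BFBD11]. Here the point is their rate.

In the third step, we implement the remaining Hamiltonian, which acts on the heads of the tails, by term selection. The list of terms is stored in the field strengths along a line. Pointers in uniform superposition select a term, and an indicator clock applies its factors one at a time. Only twelve qubits need to reach the whole line.

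In the last step, we lay this system out in a strip of absolute constant width, using the W-state wires of [AB23]. The width does not depend on the length of the tails, so long tails fill almost the whole lattice.

### 1.3 Organization

Section 2 defines simulation and proves the perturbation lemma we use. Section 3 proves the lattice theorem, and Section 4 treats general 2-local Hamiltonians. Section 5 gives the consequences and lower bounds. Section 6 lists open problems.

## 2 Background and Notation

We write $X,Y,Z$ for the Pauli matrices, $\sigma^+=|1\rangle\langle0|$, $\sigma^-=|0\rangle\langle1|$ and $N=|1\rangle\langle1|$. A *term* is a real multiple of a Pauli string. The *degree* of a qubit is the number of terms acting on it. To *pin* a qubit is to penalize the state orthogonal to a chosen one, by default $|0\rangle$.

**Definition 2.1** (XY Hamiltonian). An XY Hamiltonian on a graph is a real linear combination of the identity, one-qubit Pauli operators, and the operators $X_uX_v+Y_uY_v=2(\sigma_u^+\sigma_v^-+\mathrm{h.c.})$ for edges $uv$. Coefficients may be zero.

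**Definition 2.2** (Simulation). Let $H,H'$ be positive definite and let $W$ be an isometry from the space of $H$ to that of $H'$. Then $H'$ *$\delta$-simulates* $H$ with *encoding* $W$ if
$$\|H'^{-1}-WH^{-1}W^\dagger\|\le\delta .$$

Errors add under composition. To interpret the definition, shift and rescale so that $I\le H\le2I$, and let $\delta\le1/10$. By Weyl's inequality for the inverses, the lowest eigenvalues of $H'$ match all those of $H$ within $5\delta$, with multiplicity, and the others are at least $1/\delta$. Let $P'$ project onto these low eigenvectors. Integrating the resolvents of the two inverses around the circle $|z-3/4|=1/2$ gives
$$\|P'-WW^\dagger\|=O(\delta),\qquad \|H'P'-WHW^\dagger\|=O(\delta).$$
So we recover the usual notion of simulation [BH17].

**Conventions.** Targets satisfy $H\ge I$ and have polynomial norm. We say that $H$ *is simulated by* a Hamiltonian of some form if, for any prescribed inverse polynomial $\delta$, we can compute in polynomial time a $\delta$-simulation of that form with polynomial norm.

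Every construction has a constant number of rounds. Hence norms stay polynomial, and all intermediate Hamiltonians are at least $I/2$. Changing such a Hamiltonian by an operator of small norm $\delta$ costs error $O(\delta)$, so we can round coefficients to $O(\log n)$ bits after each round. Unless called *absolute*, constants and polynomial degrees may depend on the locality, on $\varepsilon$, and on the exponents in $\|H\|$ and $\delta$.

The next lemma is a version of the standard first- and second-order reductions [KKR06, BH17].

**Lemma 2.1.** *Let $H_0\ge0$, let $P$ project onto its kernel, and suppose $H_0\ge Q:=I-P$. Let $V,R$ be Hermitian with $PVP=0$, and let $K\ge\max(1,\|V\|,\|R\|)$. Suppose that*
$$H_{\rm eff}=PRP-PVH_0^{-1}VP$$
*is at least $1/2$ on the range of $P$, where the inverse is taken on the range of $Q$. If $\sqrt\Delta\ge80K^3$, then $H'=\Delta H_0+\sqrt\Delta V+R$ is an $O(K^3/\sqrt\Delta)$-simulation of $H_{\rm eff}$.*

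*Proof.* The block $H_Q=QH'Q$ differs from $\Delta H_0$ by at most $2K\sqrt\Delta\le\Delta/2$. Hence $H_Q\ge\Delta/2$ and $\|\Delta H_Q^{-1}-H_0^{-1}\|\le4K/\sqrt\Delta$. Write $QH'P=\sqrt\Delta V'$, so that $\|V'-QVP\|\le K/\sqrt\Delta$. The Schur complement $S=PRP-\Delta V'^\dagger H_Q^{-1}V'$ then satisfies
$$\|S-H_{\rm eff}\|\le19K^3/\sqrt\Delta\le1/4 .$$
So $S\ge1/4$ and $H'$ is positive definite. Put $J=\sqrt\Delta H_Q^{-1}V'$, which has norm at most $4K/\sqrt\Delta$. Block inversion gives $H'^{-1}=(P-J)S^{-1}(P-J)^\dagger+H_Q^{-1}$, and the claim follows. ∎

If $H_0$ has only an inverse-polynomial gap $\gamma$, we apply the lemma to $H_0/\gamma$ and $V/\sqrt\gamma$. We use two special cases repeatedly.

A *first-order round* has $V=0$ and simulates the compression $PRP$.

A *mediator round* adds new qubits $w$ and takes
$$H_0=\sum_wN_w(I+C_w),\qquad V=\sum_w(\sigma_w^+B_w+\mathrm{h.c.}),$$
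where $B_w,C_w$ act on the old registers and $I+C_w\ge I/2$. The operator $VP$ excites exactly one mediator, so
$$H_{\rm eff}=R-\sum_wB_w^\dagger(I+C_w)^{-1}B_w .\tag{1}$$
Unless stated otherwise, $C_w=0$.

For real $\mu$ and any operators $F_1,F_2$,
$$\mu(F_1F_2+\mathrm{h.c.})=|\mu|(F_1F_1^\dagger+F_2^\dagger F_2)-B^\dagger B,\qquad B=\sqrt{|\mu|}\,\big(F_1^\dagger-\operatorname{sgn}(\mu)F_2\big).\tag{2}$$
A mediator $w$ therefore replaces the left side by real multiples of
$$F_1F_1^\dagger,\quad F_2^\dagger F_2,\quad N_w,\quad \sigma_w^+F_1^\dagger+\mathrm{h.c.},\quad \sigma_w^+F_2+\mathrm{h.c.}$$
We call this *splitting*. It is the subdivision gadget of [OT08].

## 3 Sparse Hamiltonians Fit on a Lattice of $(1+\varepsilon)n$ Qubits

**Theorem 3.1.** *Fix $k$ and $\varepsilon>0$. For all large $n$, every $k$-local Hamiltonian with $M$ terms on $n$ qubits is simulated by an XY Hamiltonian on a square grid with at most $n+\varepsilon(n+M)$ sites.*

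*If the target has bounded degree, the encoding applies isometries to disjoint blocks of $O(1)$ qubits, mapping each to $O(1)$ sites, and appends a fixed state on the other sites.*

Section 3.1 provides two tools based on low-weight states. Section 3.2 moves most qubits into tails. Section 3.3 converts terms to XY form, Section 3.4 implements term selection, and Section 3.5 gives the layout and completes the proof.

### 3.1 Wires and Weight-Two Mediators

For paths, the Hamiltonian in the next lemma is that of [AB23]. The gap estimate is a standard permutation argument, used also in [GKR26].

**Lemma 3.1** (Wires). *For a tree $\Gamma$ with $L$ vertices, let*
$$H_\Gamma=\sum_{ab\in E(\Gamma)}\big(N_a+N_b-\sigma_a^+\sigma_b^--\sigma_b^+\sigma_a^-\big).$$
*Its kernel is spanned by $|\bar0\rangle=|0^L\rangle$ and the uniform superposition $|\bar1\rangle$ of weight-one strings. Its gap is at least $1/(49L^6)$. For every vertex $a$, the operators $\sqrt L\,\sigma_a^\pm$ and $LN_a$ compress to $\sigma^\pm$ and $N$ on the encoded qubit.*

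*Proof.* Assume $L\ge2$. Each summand is twice the sum of the projectors onto the singlet and onto $|11\rangle$, so it annihilates $|\bar0\rangle$ and $|\bar1\rangle$.

Let $\psi$ be a unit vector orthogonal to both, with energy $E$. Swapping the ends of an edge moves $\psi$ by at most $\sqrt{2E}$. Every permutation is a product of at most $2L^2$ such swaps. Hence the projection $\psi'$ of $\psi$ onto the symmetric subspace satisfies $\xi:=\|\psi-\psi'\|\le2L^2\sqrt{2E}$.

The vector $\psi'$ is a combination of symmetric states of weight at least two. So for an edge $ab$ we have $\|N_aN_b\psi'\|\ge\|\psi'\|/L\ge(1-\xi)/L$. Also $\|N_aN_b\psi\|\le\sqrt E$. Therefore $1/L\le\sqrt E+2\xi\le7L^2\sqrt E$. The compressions are immediate. ∎

**Corollary 3.1.** *Suppose that the vertices of a graph are assigned disjoint connected sets in a host graph of polynomial size, and that adjacent vertices get adjacent sets. Then every XY Hamiltonian on the first graph is simulated by one on the host.*

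*Proof.* Use a first-order round whose $H_0$ applies Lemma 3.1 to a spanning tree of each set and pins the unused vertices. Put each field on one vertex of its set and each coupling on one host edge, rescaled as in the lemma. ∎

**Lemma 3.2** (Weight-two mediators). *Let $G$ be $O(1)$-local with $M$ terms, call some of its qubits data qubits, and let $R$ be any further Hamiltonian. With $O(\sqrt M)$ ancillas, $G+R$ is simulated by $G'+R$, where $G'$ is $O(1)$-local with $O(M)$ terms. Degrees of data qubits grow by at most a constant factor. We can ensure either of the following:*

*(a) $G'$ is 5-local;*

*(b) each term of $G'$ acts on at most one data qubit, and acts there as $X$ or $Y$.*

*Proof.* Given operators $B_1,\dots,B_M$, add two registers of $\lceil\sqrt M\rceil$ qubits. Assign to each $t$ a distinct pair $(p_t,q_t)$ with one qubit from each register. Let $H_0$ be the sum of $N$ over the new qubits and put
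$$V=\sqrt2\sum_t(\sigma^+_{p_t}\sigma^+_{q_t}B_t+\mathrm{h.c.}).$$
The weight-two states reached by $V$ are orthogonal and have energy $2$. So Lemma 2.1 produces $-\sum_tB_t^\dagger B_t$.

Now factor the Pauli string of each term as $F_1F_2$, where the factors are Pauli strings up to phases. Take $B_t$ from (2). The term is replaced by a constant and at most four terms, each consisting of one factor and two new qubits.

For (a), cut the support in half. A term on $\ell\ge6$ qubits becomes terms on at most $\lceil\ell/2\rceil+2<\ell$ qubits. For (b), use $Z=-iXY$ to write the data part as a word in the letters $X_v,Y_v$, and cut the word in half. Terms that already have the required form are left alone. In both cases constantly many rounds suffice. ∎

### 3.2 Moving the Qubits into Tails

Fix $r\ge3$ and put $s=2^r-1$ and $s'=s-r-1$. We use the stabilizer code on qubits $1,\dots,s$ whose generators are $X^{\otimes s}$ and the $r$ Hamming checks
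$$\prod_{a:\ \text{bit }i\text{ of }a\text{ is }1}Z_a\qquad(1\le i\le r).$$
These generators are independent. They commute because each Hamming check has even size. So the code has $s'$ logical qubits. The error $X_a$ has syndrome $(0,a)$ and $Y_a$ has syndrome $(1,a)$. These $2s$ syndromes are distinct and nonzero.

**Lemma 3.3** (Tails). *Fix $r$ and $b$. Let $H$ be $O(1)$-local with bounded degree on $n$ qubits, and put $m=s\lceil n/(bs')\rceil$. Then $H$ is simulated by $G+H_{\rm tail}$ on qubits $(j,a)\in[b]\times[m]$ and $O(\sqrt n)$ ancillas. Here*

- *$H_{\rm tail}$ is an XY Hamiltonian on the paths $(1,a),(2,a),\dots,(b,a)$;*
- *$G$ is 5-local with $O(n)$ terms and acts only on the qubits $(1,a)$ and the ancillas.*

*Proof.* Divide the qubits into layers, with $m$ qubits in layer $b$ and $ms'/s$ in every other layer. Fill vacant places with pinned qubits. The qubits in the layers are the data qubits.

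For $j=b,b-1,\dots,1$ we construct a simulation $G_j+H_{\rm tail}^{(j)}$ with the following properties.

- Layers $j,\dots,b$ have $m$ qubits, and $H_{\rm tail}^{(j)}$ consists of XY couplings along the paths in these layers.
- $G_j$ acts on layers $1,\dots,j$ and $O(\sqrt n)$ ancillas.
- $G_j$ is $O(1)$-local with $O(n)$ terms, and data qubits have bounded degree in it.

We start with $H_{\rm tail}^{(b)}=0$. Given $G_{j+1}$, apply Lemma 3.2(b) to bring it to the form
$$G^\circ+\sum_{a\in[m]}\ \sum_{\sigma\in\{X,Y\}}\sigma_{(j+1,a)}O_{a,\sigma}.$$
Here $G^\circ$ does not act on layer $j+1$, and each $O_{a,\sigma}$ is a sum of $O(1)$ terms on ancillas.

Encode layer $j$ in $m/s$ blocks of the code, so that it has $m$ qubits. Let $\bar G^\circ$ be $G^\circ$ with each Pauli operator on layer $j$ replaced by a logical operator. Let $\Pi_\beta$ be the code projector of block $\beta$. Apply Lemma 2.1 with
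$$H_0=\sum_\beta(I-\Pi_\beta),\qquad V=\sum_{a,\sigma}\sigma_{(j,a)}\big(\sigma_{(j+1,a)}-\tfrac12O_{a,\sigma}\big),$$
$$R=\bar G^\circ+\sum_{a,\sigma}\big(I+\tfrac14O_{a,\sigma}^2\big)+H_{\rm tail}^{(j+1)}.$$
The errors $\sigma_{(j,a)}$ map the code space to mutually orthogonal spaces on which $H_0=1$. Thus $PVP=0$ and
$$PVH_0^{-1}VP=\sum_{a,\sigma}\big(I-\sigma_{(j+1,a)}O_{a,\sigma}+\tfrac14O_{a,\sigma}^2\big)P .$$
So $H_{\rm eff}$ is the previous Hamiltonian.

In the new Hamiltonian, the only new terms on layer $j+1$ are
$$\sqrt\Delta\,\big(X_{(j,a)}X_{(j+1,a)}+Y_{(j,a)}Y_{(j+1,a)}\big).$$
Add them to $H_{\rm tail}^{(j+1)}$ to get $H_{\rm tail}^{(j)}$, and let $G_j$ be the rest. The listed properties hold because $s$ is constant and each $O_{a,\sigma}^2$ has $O(1)$ terms. Finally apply Lemma 3.2(a) to $G_1$. ∎

We call the qubits $(1,a)$ and the ancillas *ports*. Their number is $m'=m+O(\sqrt n)$.

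### 3.3 Reducing Terms to XY Interactions

The following lemma combines gadgets of the kind used in [OT08, SV09].

**Lemma 3.4.** *A term on $\ell$ qubits can be replaced by an XY Hamiltonian on these qubits and private ancillas. The numbers of ancillas and rounds are bounded by functions of $\ell$ alone. Any collection of terms can be treated in parallel, leaving the rest of the Hamiltonian unchanged.*

*Proof.* One-qubit terms need no treatment. We process the others in five stages. Different mediators contribute separately, as in (1).

(i) Split a term $Z_uF$ as $(-iX_u)(Y_uF)$. This gives multiples of $X_uY_w$ and $Y_uFX_w$. Repeat until no multi-qubit term contains $Z$.

(ii) Split each term on at least four qubits into halves, until all terms act on at most three qubits. This introduces only $X$ on the mediators.

(iii) Consider $\mu ABC$, where $A,B,C$ are $X$ or $Y$ operators on distinct qubits. Take
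$$H_0=\tfrac12(I-Y_w)(2I+C),\qquad V=\sqrt{3|\mu|/2}\;X_w\big(A+\operatorname{sgn}(\mu)B\big).$$
Since $(2I+C)^{-1}=(2I-C)/3$, the contribution to $H_{\rm eff}$ is $\mu ABC-2\mu AB+|\mu|C-2|\mu|$. Cancel the last three summands in $R$. Now every multi-qubit term has the form $XX$, $YY$ or $XY$.

(iv) For $X_uY_v$, pin $w$ to the $+1$ eigenstate of $(X+Y)/\sqrt2$, with gap one. Take
$$V=\alpha X_u(X_w-2^{-1/2})+\beta Y_v(Y_w-2^{-1/2}).$$
The contribution is $-\frac12(\alpha X_u-\beta Y_v)^2$, which is $\alpha\beta X_uY_v$ plus a constant. Only $XX$ and $YY$ couplings remain.

(v) For $X_uX_v$, pin $w$ to the $+1$ eigenstate of $Y$, with gap one. Take
$$V=\alpha(X_uX_w+Y_uY_w-Y_u)+\beta(X_vX_w+Y_vY_w-Y_v).$$
The contribution is $-(\alpha X_u+\beta X_v)^2$, which is $-2\alpha\beta X_uX_v$ plus a constant. The case $Y_uY_v$ is symmetric. ∎

### 3.4 Term Selection

Let $(\sigma_x)$ be a list of one-qubit Pauli operators and identities. Write a $k$-local Hamiltonian as
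$$G=\sum_tc_tP_t,\qquad P_t=\sigma_{x_1(t)}\cdots\sigma_{x_k(t)},$$
where the non-identity factors of $P_t$ act on distinct qubits.

**Definition 3.1** (Selector). A *selector* for $G$ is a collection of registers of polynomial total dimension $\omega$, together with real diagonal operators $\Phi$ and $c$ of polynomial norm. It contains $k$ *pointers*, each a register or group of registers whose values index the list $(\sigma_x)$. We require that:

- the entries of $\Phi$ are nonnegative integers;
- the basis states with $\Phi=0$ correspond bijectively to the indices $t$;
- in the state corresponding to $t$, pointer $i$ has value $x_i(t)$ and $c=c_t$.

The operator $A_i=\sum_x|x\rangle\langle x|_i\otimes\sigma_x$ applies the Pauli operator addressed by pointer $i$. It is Hermitian and unitary. Let $H_{\rm mix}$ be the sum, over all registers, of the path Laplacians $\sum_x(|x\rangle-|x-1\rangle)(\langle x|-\langle x-1|)$. Its kernel is spanned by the uniform superposition $|+\rangle$, and its gap is inverse polynomial.

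**Lemma 3.5** (Term selection). *Given a selector for $G$, add qubits $w_0,\dots,w_k$. Put $h_i=\sigma^+_{w_{i+1}}\sigma^-_{w_i}+\mathrm{h.c.}$ for $i<k$, and $h_k=X_{w_k}$. For any $R$ not acting on these registers, $G+R$ is simulated by $R$ plus a real linear combination of*
$$I,\quad H_{\rm mix},\quad N_{w_0}\Phi,\quad N_{w_0}c^2,\quad h_0c,\quad h_1A_1,\ \dots,\ h_kA_k$$
*and one-qubit terms on the $w_i$. The coefficient of $N_{w_0}\Phi$ is positive.*

*Proof.* Let $\Pi$ project onto $\ker\Phi$, and put $B=I-\frac\omega2cA_1\cdots A_k$. Since $B$ does not change the basis state of the selector,
$$\langle+|B^\dagger\Pi B|+\rangle=\frac1\omega\sum_t\Big(I-\frac\omega2c_tP_t\Big)^2=\kappa I-G,\qquad\kappa=\frac1\omega\sum_t\Big(1+\frac{\omega^2c_t^2}4\Big).$$
A first-order round with $H_0=H_{\rm mix}$ therefore replaces $G$ by $\kappa I-B^\dagger\Pi B$ and a multiple of $H_{\rm mix}$.

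Next, $\|(I+\Lambda\Phi)^{-1}-\Pi\|\le1/\Lambda$. For a large polynomial $\Lambda$, equation (1) with mediator $w_0$ and $C_{w_0}=\Lambda\Phi$ produces $-B^\dagger\Pi B$ to the required accuracy. The only summand not yet of the stated form is a multiple of $\sigma^+_{w_0}cA_1\cdots A_k+\mathrm{h.c.}$

Split this summand with mediator $w_1$ and $F_1=\sigma^+_{w_0}c$. This gives $N_{w_0}c^2$, $h_0c$ and $\sigma^+_{w_1}A_1\cdots A_k+\mathrm{h.c.}$, together with $I$ and $N_{w_1}$.

For $i=1,\dots,k-1$, split $\sigma^+_{w_i}A_i\cdots A_k+\mathrm{h.c.}$ with mediator $w_{i+1}$ and $F_1=\sigma^+_{w_i}A_i$. Here $F_1F_1^\dagger=N_{w_i}$ and $F_2^\dagger F_2=I$. We obtain $h_iA_i$ and the next summand of the same type. The last such summand is $h_kA_k$. ∎

We now build a selector that is essentially one-dimensional. The number of terms per port is a large constant that depends on $b$, and it must not affect the width of the construction. We therefore store many terms in each coefficient and decode them in one small shared register.

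**Lemma 3.6** (Stations). *There is an absolute constant $s_0$ with the following property. Let $G$ be 5-local with $O(m')$ terms on $m'=\Theta(n)$ ports, and let $R$ be any further Hamiltonian. Then $G+R$ is simulated by $G'+R$, where $G'$ is an XY Hamiltonian whose qubits are partitioned into*

- *twelve hubs;*
- *a core of $O(\log^2n)$ qubits;*
- *stations $S_1,\dots,S_{m'}$ of at most $s_0$ qubits each, with port $a$ in $S_a$.*

*Every coupling of $G'$ lies within the hubs and the core, or within the hubs and two consecutive stations.*

*Proof.* Put $L=3m'+1$ and $\sigma_0=I$. Let $\sigma_{3a-2},\sigma_{3a-1},\sigma_{3a}$ be the Pauli operators of port $a$.

*The table.* Arrange the terms in a table with $L$ rows and $C$ columns, where $C$ is a constant power of two, padding with zero terms. An entry lists five addresses and a coefficient in fixed-point binary. A whole row has $O(\log n)$ bits. Let $f_0(y)$ be row $y$ read as an integer, so that $f_0(y)\le\operatorname{poly}(n)$.

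*The selector.* Take registers $x_0,\dots,x_5$ with values $0,\dots,L-1$. The last five are the pointers, and for brevity we call $x_0$ a pointer too. Take also core qubits holding a string $z$ as long as a row and a column index $u$. Each core qubit counts as one register. The total dimension is polynomial.

Let $g_0$ be $z$ read as an integer. For $1\le i\le5$, let $g_i$ be the $i$-th address in entry $u$ of $z$, and put $f_i(x)=x$. Let $c$ be the coefficient in entry $u$ of $z$. The functions $g_i$ and $c$ are polynomials in the core bits of degree at most $1+\log_2C$, with $O(\log n)$ monomials. Define
$$\Phi=\sum_{i=0}^5\big(f_i(x_i)-g_i\big)^2 .$$
For each pair $(x_0,u)$, exactly one choice of the other registers has $\Phi=0$. In it, $z$ is row $x_0$ and $x_1,\dots,x_5$ are the addresses in entry $u$. So this is a selector, and we apply Lemma 3.5.

*Separating the pointers from the core.* With $N=N_{w_0}$,
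$$N(f_i-g_i)^2=f_i^2+Nf_i^2+2Ng_i^2-(f_i+Ng_i)^2 .$$
The coefficient of $N\Phi$ is positive. So one mediator $v_i$ produces the last summand, through couplings $X_{v_i}f_i$ and $X_{v_i}Ng_i$. The hubs are $w_0,\dots,w_5,v_0,\dots,v_5$.

Every summand now either acts only on the hubs and the core, or involves exactly one pointer and no core qubit. Those of the first kind expand into $O(\log^2n)$ terms, each $O(1)$-local.

*Encoding the pointers.* Encode the value $x$ of a pointer as $|1^x0^{L-1-x}\rangle$, by a first-order round with $H_0=\sum_x(I-N_x)N_{x+1}$. With the conventions $N_0=I$ and $N_L=0$, the operator $N_x-N_{x+1}$ compresses to $|x\rangle\langle x|$. The operator $X_x$ compresses to $|x\rangle\langle x-1|+\mathrm{h.c.}$

Let $S_a$ contain port $a$ and qubits $3a-2,3a-1,3a$ of all six pointers. The summands involving a pointer are its Laplacian, its penalty, $f_i^2$, $Nf_i^2$, $X_{v_i}f_i$ and $h_iA_i$. Apart from terms on hubs alone, they expand into an absolute constant number of terms for each $a$. These terms are 4-local and lie within $S_a$, $S_{a+1}$ and the hubs.

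Finally apply Lemma 3.4 to all terms outside $R$. Put the ancillas of the terms belonging to $a$ in $S_a$, and the other ancillas in the core. The size of a station does not depend on $C$. ∎

### 3.5 The Lattice Layout

A *patch* is a $3\times3$ block of grid sites, and its *terminals* are the midpoints of its four sides. The next lemma is a variant of the crossing gadget of [OT08].

**Lemma 3.7.** *Mark some disjoint patches in a grid. Form a graph $\Gamma$ by deleting the centre and corners of each marked patch and joining its terminals pairwise. Every XY Hamiltonian on $\Gamma$ is simulated by one on the grid.*

*Proof.* Use the deleted sites as mediators, with $B_w=\sum_v\alpha_{w,v}\sigma_v^-$. The sum runs over the terminals adjacent to $w$ in its patch, and the coefficients are real. Then $V$ is an XY Hamiltonian on the grid.

The operator $-B_w^\dagger B_w$ consists of $Z$ fields, a constant, and couplings $-\frac12\alpha_{w,v}\alpha_{w,v'}(X_vX_{v'}+Y_vY_{v'})$. Choose the coefficients of the centre to produce the left–right and top–bottom couplings. Each of the other four pairs of terminals shares a corner, which corrects its coupling to the required value. Cancel the fields and constants in $R$. ∎

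*Proof of Theorem 3.1.* We may assume $\varepsilon\le1$.

*Bounding the degree.* Fix a constant $D\ge2k/\varepsilon$. Replace each qubit of degree $M_v>D$ by a path of $\lceil M_v/D\rceil$ qubits using Lemma 3.1, and distribute its terms evenly along the path. This first-order round gives an $O(1)$-local Hamiltonian of bounded degree on at most $n+\varepsilon M/2$ qubits. It therefore suffices to simulate a bounded-degree Hamiltonian on $n$ qubits with $(1+\varepsilon/2)n$ sites.

*Parameters.* Put $d=12+2s_0$ and $\rho=3d$. These are absolute constants. Choose constants $\eta\ge2$ and $r$ such that
$$\frac{\eta+1}{\eta-1}\cdot\frac s{s'}<1+\frac\varepsilon2,$$
and put $b=1+\rho(\rho\eta-1)$. Apply Lemma 3.3, and then Lemma 3.6 with $R=H_{\rm tail}$. By Corollary 3.1 and Lemma 3.7, it remains to assign suitable connected sets in a graph $\Gamma$.

*Tiles.* A *tile* is a $d\times d$ array of marked patches, with rows numbered from the bottom. Its *track* $i$ consists of the left and right terminals in patch row $i$ and the top and bottom terminals in patch column $i$. In $\Gamma$, the tracks of a tile are disjoint, connected and pairwise adjacent. Each reaches the top side of the tile. Tracks with the same number in neighbouring tiles are adjacent.

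Put $\gamma=\lceil\sqrt{(\eta+1)m'}\rceil$. Take an array of $\rho\times\rho$ cells with $\gamma+2$ columns, consisting of $\lceil m'/\gamma\rceil$ horizontal bands of $\eta+1$ rows each. Make a cell a tile if it lies in the first column, the last column, or the bottom row of a band. Leave the other cells unmarked.

Let the *snake* be the path of tiles that starts at the bottom left corner and runs along the bottom rows of the bands in alternating directions. It passes between bands along the first or last column. Let $\tau_1,\tau_2,\dots$ be its tiles in the $\gamma$ inner columns, in order.

*Hubs and stations.* Give hub $i$ track $i$ in every tile of the snake. Divide the remaining $2s_0$ track numbers into one group for odd $a$ and one for even $a$. Give each qubit of $S_a$ its own number from the appropriate group. It occupies that track in all tiles of the snake from $\tau_a$ to $\tau_{a+1}$, or only in $\tau_a$ if $a=m'$.

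These sets are disjoint and connected. Consecutive stations share a tile with each other and with the hubs, so all required adjacencies hold.

*Core.* Let the core have $q$ qubits. To the left of the first tile of the snake, with the bottom sides aligned, place one larger tile of $(12+q)\times(12+q)$ patches. Its first twelve tracks extend the hubs, and the others hold the core qubits.

*Tails.* Above $\tau_a$ lies an unmarked rectangle of width $\rho$ and height $\rho\eta$. For the port $(1,a)$, add the bottom row of this rectangle to its set. Place $(2,a),\dots,(b,a)$ along a zigzag path through the other $\rho(\rho\eta-1)=b-1$ sites.

*Counting.* The layout fits in a square of side $\rho\gamma+O(\log^2n)$. We have $m'=(1+o(1))\,ns/(bs')$ and $b\ge\rho^2(\eta-1)$. So the number of sites is
$$(1+o(1))\,\rho^2(\eta+1)m'\le(1+o(1))\,\frac{\eta+1}{\eta-1}\cdot\frac s{s'}\,n,$$
which is at most $(1+\varepsilon/2)n$ for large $n$.

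*The encoding.* For a bounded-degree target, the first step is unnecessary. An input qubit is then affected by at most one code block and, in layer 1, by wires of constant size. Every other part of the encoding appends a fixed state or acts on ancillas alone. This proves the last assertion. ∎

## 4 Two-Local Hamiltonians with a Square-Root Overhead

Without the lattice constraint, the overhead becomes sublinear whenever $M=o(n^2)$.

**Theorem 4.1.** *Fix $k$. Every $k$-local Hamiltonian with $M$ terms on $n$ qubits is simulated by a 2-local Hamiltonian on $n+O(\sqrt{n+M})$ qubits.*

A *linear form* is a complex linear combination of the identity and one-qubit Pauli operators. A *product of degree $d$* is an operator $F_1\cdots F_d+\mathrm{h.c.}$, where the $F_i$ are linear forms of polynomial norm. A product may contain very many terms, but it costs only a few ancillas.

**Lemma 4.1.** *A sum of $\nu$ products of constant degree is simulated by a 2-local Hamiltonian with $O(\nu)$ ancillas.*

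*Proof.* Products of degree at most two are 2-local. For $d\ge3$, write $F_2\cdots F_{d-1}=C'+iC''$, where $C'$ and $C''$ are products of degree $d-2$. For Hermitian $C$ and linear forms $F,F'$,
$$FCF'+\mathrm{h.c.}=\tfrac12\big(E_+^\dagger CE_+-E_-^\dagger CE_-\big),\qquad E_\pm=F^\dagger\pm F' .$$
So a product of degree $d$ is a sum of four operators $E^\dagger CE$, with $E$ a linear form and $C$ a product of degree $d-2$.

For each of these, use a mediator with $C_w=\theta C$ and $B_w=E/\sqrt\theta$, where $\theta$ is a small inverse polynomial. Its contribution to (1) is
$$-E^\dagger E/\theta+E^\dagger CE+O(\theta\|E\|^2\|C\|^2).$$
Cancel $E^\dagger E/\theta$ in $R$. The new summands $N_w$, $N_wC$, $\sigma_w^+E+\mathrm{h.c.}$ and $E^\dagger E$ are products of degree at most $d-1$. Treat all products in parallel and repeat. ∎

*Proof of Theorem 4.1.* Put $\nu=\lceil\sqrt{n+M}\rceil$. After adding $O(\sqrt n)$ pinned qubits, arrange the qubits in a full rectangular array with at most $\nu$ rows and columns. Index the terms by pairs $(p,q)\in[O(\nu)]^2$, padding with zero terms.

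The selector has registers $p$ and $q$. Each pointer consists of three registers, holding a type $\alpha\in\{I,X,Y,Z\}$, a row $y$ and a column $z$. Number the types by integers. Let $c$ be the coefficient of term $(p,q)$. Let $\Phi$ be the sum, over the $3k$ pointer registers, of the squared difference between the value of the register and the value prescribed by term $(p,q)$. Apply Lemma 3.5.

We next decompose $h_iA_i$ according to the type $\alpha$. Put $\chi=h_i|\alpha\rangle\langle\alpha|$. The type $I$ contributes just $\chi$. For any other type, choose Pauli matrices with $\sigma^\beta\sigma^{\beta'}=i\sigma^\alpha$, and define
$$\mathcal R=\sum_y|y\rangle\langle y|\otimes\sum_z\sigma^\beta_{y,z},\qquad \mathcal C=\sum_z|z\rangle\langle z|\otimes\sum_y\sigma^{\beta'}_{y,z}.$$
A row and a column share exactly one qubit, so
$$[\mathcal R,\mathcal C]=2i\sum_{y,z}|y\rangle\langle y|\otimes|z\rangle\langle z|\otimes\sigma^\alpha_{y,z}.$$
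The contribution of type $\alpha$ is therefore $F_1F_2+\mathrm{h.c.}$, with $F_1=\chi\mathcal R/(2i)$ and $F_2=\mathcal C$. Split it. Besides $N_w$, this gives multiples of $\chi^2\mathcal R^2$, $\mathcal C^2$, $Y_w\chi\mathcal R$ and $X_w\mathcal C$.

Now encode every register in the weight-one states of one qubit per value. This takes $O(\nu)$ qubits and a first-order round with penalties $(\sum_xN_x-I)^2$. Implement $|x\rangle\langle x|$ by $N_x$ and $|x\rangle\langle x-1|$ by $\sigma_x^+\sigma_{x-1}^-$. Then:

- A function of one register is a linear form.
- A function $\varphi(p,q)$ is $\sum_pN_p\big(\sum_q\varphi(p,q)N_q\big)$. This covers $c$ and $c^2$. It also covers $\Phi$, which is a sum of $O(1)$ such functions, each multiplied by a function of one register.
- For $e=1,2$, the operator $\mathcal R^e$ is $\sum_yN_y\big(\sum_z\sigma^\beta_{y,z}\big)^e$, and similarly for $\mathcal C^e$.
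- The penalties and $H_{\rm mix}$ are sums of $O(\nu)$ products of degree at most two.

The whole Hamiltonian is thus a sum of $O(\nu)$ products of constant degree, and Lemma 4.1 applies. ∎

## 5 Exponential-Time Complexity and Lower Bounds

### 5.1 Size-Preserving Reductions from Circuits

Let $U$ be a circuit of $T\ge n$ one- and two-qubit gates on $n$ qubits. Pad it so that $T$ is a square and its last gate is the identity. Fix a constant $j\ge0$ and consider the verifier that applies $U$ exactly $T^j$ times. The case $j=0$ is an ordinary verifier.

Omitting the final identity leaves gates $U_1,\dots,U_L$ with $L=T^{j+1}-1$. Kitaev's Hamiltonian is
$$\begin{aligned}H_U={}&\sum_{t=1}^L\Big(|t\rangle\langle t|+|t-1\rangle\langle t-1|-\big(|t\rangle\langle t-1|\otimes U_t+\mathrm{h.c.}\big)\Big)\\&+|0\rangle\langle0|\otimes\sum_{a\text{ ancilla}}N_a+|L\rangle\langle L|\otimes(I-N_{\rm out}).\end{aligned}$$
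Its ground energy is at most $\xi/(L+1)$ if some witness is accepted with probability at least $1-\xi$. It is $\Omega((1-\sqrt\xi)/L^3)$ if no witness is accepted with probability above $\xi$ [KSV02].

**Corollary 5.1.** *$H_U+I$ is simulated by a 2-local Hamiltonian on $n+O(\sqrt T)$ qubits. For every $\varepsilon>0$ and large $n$, it is also simulated by an XY Hamiltonian on a square grid with at most $n+\varepsilon T$ sites.*

*Proof.* Write the clock as $2j+2$ digits in base $\sqrt T$. If a step changes only the two lowest digits, its gate depends only on them. These steps therefore sum to $T-1$ operators, each acting on two digits and at most two qubits.

The other steps apply the identity. Grouped by the position and value of the digit that increases, they sum to $O(\sqrt T)$ operators on the clock.

Encode each digit with weight one, as in Section 4. The penalties have $O(T)$ terms. We obtain an $O(1)$-local Hamiltonian with $O(T)$ terms on $n+O(\sqrt T)$ qubits, to which Theorems 4.1 and 3.1 apply. ∎

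### 5.2 The Exponent of the Lattice Problem

**Corollary 5.2.** *Let $\alpha>0$. Suppose that a classical (respectively quantum) algorithm estimates the ground energy of XY Hamiltonians on $n$-site square grids, to error $\delta$, in time $2^{\alpha n}\operatorname{poly}(n,\|H\|/\delta)$. Then for every $\alpha'>\alpha$ there are classical (respectively quantum) $O(2^{\alpha'n})$-time algorithms for the following problems:*

*(a) estimating, to inverse-polynomial error, the ground energy of an $O(1)$-local Hamiltonian of polynomial norm with $O(n)$ terms;*

*(b) deciding whether a verifier as in Section 5.1, with $T=O(n)$ and error $\xi\le L^{-3}$, has an accepted witness.*

*The same holds if the algorithm approximates $\operatorname{tr}e^{-\beta H}$ within a factor of two in time $2^{\alpha n}\operatorname{poly}(n,\beta\|H\|)$.*

*Proof.* Shift and rescale the target, and apply Theorem 3.1 or Corollary 5.1 with small enough $\varepsilon$. For the last claim, let $\lambda$ be the ground energy. Then $e^{-\beta\lambda}\le\operatorname{tr}e^{-\beta H}\le2^ne^{-\beta\lambda}$, so taking $\beta=(n+1)/\delta$ determines $\lambda$ within $\delta$. ∎

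Grid Hamiltonians are themselves instances of (a). Hence the optimal exponent on the grid equals the supremum of the optimal exponents in (a).

Part (b) includes exhaustive search for an input accepted by a linear-size reversible circuit iterated polynomially many times. Such a computation need not have a linear-size description as a SAT instance.

Theorem 3.1 also gives a lower bound under the Satisfiability Hypothesis [SH90, MIT26], which says that 3-SAT instances of length $\ell$ need time $2^{\ell^{1-o(1)}}$. Under it, the grid problem needs classical time $2^{n^{1-o(1)}}$. A quadratic simulation gives only $2^{n^{1/2-o(1)}}$.

### 5.3 Optimality and Codes

**Proposition 5.1.** *Unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, there is no $\gamma>0$ for which the bound in Theorem 3.1 can be replaced by $O(n+M^{1-\gamma})$, or that in Theorem 4.1 by $O(n+M^{1/2-\gamma})$. This holds already for $k=3$.*

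*Proof.* Dell and van Melkebeek [DvM14] proved that, unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, no polynomial-time reduction maps $n$-variable 3-SAT to instances of any language with $O(n^{3-\gamma'})$ bits, for any $\gamma'>0$.

The number of violated clauses is a 3-local Hamiltonian with $M=O(n^3)$ terms. After rounding, a grid Hamiltonian on $n'$ qubits has $O(n'\log n)$ bits, and a 2-local one has $O(n'^2\log n)$ bits. Either improvement would give a forbidden reduction. ∎

*Remark.* Apel and Baspin used their simulation to approximate an $[[n,\Omega(\sqrt n),\Omega(\sqrt n)]]$ code in two dimensions. Apply Theorem 3.1 instead to the checks of a good quantum LDPC code [PK22]. If an operator $O$ acts on $t$ sites, then $W^\dagger OW$ acts on $O(t)$ input qubits, so the encoded code still has linear distance. We obtain a square-lattice XY Hamiltonian whose lowest band lies within inverse-polynomial distance of an $[[n,\Omega(n),\Omega(n)]]$ code. After normalizing the Hamiltonian, an inverse-polynomial gap separates this band from the rest of the spectrum.

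## 6 Discussion

We have shown that two-dimensional nearest-neighbour geometry costs almost no qubits when polynomial interaction strengths are allowed. The price is paid in those strengths. Each layer of the tails uses further perturbative rounds, so the degree of the polynomial grows quickly as $\varepsilon\to0$, and the construction is not practical. We do not know whether $n+o(n)$ sites suffice with polynomial strengths, or whether the local fields can be removed.

The most interesting remaining case is the line. The local Hamiltonian problem for qubit chains was recently shown to be QMA-complete [GKR26]. Our method needs a connected control region that touches every tail, and a line has no room for one. It remains open whether a chain of $(1+\varepsilon)n$ qubits can simulate every sparse Hamiltonian on $n$ qubits.
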